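\documentclass[12pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mertens}{Mertens' Estimate}
\newtheorem*{celemma}{Chung--Erd{\H o}s Lemma}
\newtheorem*{doubling}{Ergodicity of Doubling}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
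\newcommand{\eps}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}

\title{A short proof of Gallagher's multiplicative theorem\\ without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Hauke-Treuer and Ram{\'i}rez (2026) showed that Gallagher's theorem on
  multiplicative approximation in $\RR^n$, $n\geq 2$, needs no monotonicity
  assumption. We give a short elementary proof of their theorem that avoids
  the theory of GCD sums. The only number-theoretic result we quote is
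  Mertens' product estimate.
\end{abstract}

\section{Introduction}

Given $\psi:\NN\to[0,\infty)$, let $\calG_n(\psi)$ consist of those
$\balpha\in[0,1]^n$ for which infinitely many pairs
$(\ba,q)\in\ZZ^n\times\NN$ satisfy
\begin{equation}\label{eq:mult}
  \prod_{i=1}^n\abs*{\alpha_i-\frac{a_i}{q}}\leq\frac{\psi(q)}{q^n}.
\end{equation}
Littlewood's conjecture predicts that this set is the whole square when $n=2$
and $\psi(q)=\eps/q$, for any $\eps>0$. The metric theory asks only for its
Lebesgue measure $\lambda(\calG_n(\psi))$, which
Gallagher~\cite[1962]{Gallagher62} determined for decreasing $\psi$. When
$n=1$, his criterion fails for general $\psi$, by an example of Duffin and
Schaeffer~\cite[1941]{DS}. Beresnevich, Haynes, and
Velani~\cite[2013, Conjecture~1]{BHV} predicted that it holds for all $\psi$
once $n\geq2$, and Hauke-Treuer and Ram{\'i}rez recently confirmed this.

\begin{theorem}[{\cite[2026]{HR}}]\label{thm:main}
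  For every $n\geq2$ and every function $\psi:\NN\to[0,\infty)$,
  \[
    \lambda(\calG_n(\psi))=
    \begin{cases}
      0 &\textrm{if } \sum_q\psi(q)\parens*{\log\frac1{\psi(q)}}^{n-1}<\infty,\\[2ex]
      1 &\textrm{if } \sum_q\psi(q)\parens*{\log\frac1{\psi(q)}}^{n-1}=\infty.
    \end{cases}
  \]
  Here $\log x:=\max\{1,\ln x\}$, and terms with $\psi(q)=0$ count as zero.
\end{theorem}

The proof in~\cite{HR} truncates the hyperbolic regions defined
by~\eqref{eq:mult} and bounds their overlaps by integrals over slices. This
leaves an error term involving $\gcd(q,r)/\sqrt{qr}$, which is summed with the
GCD sum theorem of Dyer and Harman~\cite[1986]{DH}. That proof also invokes
Gallagher's theorem on simultaneous approximation~\cite[1965]{Gallagher65} and
the multiplicative zero-one law of~\cite{BHV}. Tan and Zhou~\cite[2026]{TZ}
have since extended Theorem~\ref{thm:main} to inhomogeneous approximation,
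which we do not consider here. Their argument also rests on the Dyer--Harman
theorem.

We prove Theorem~\ref{thm:main} without any of these three results. The new
ingredient is a restriction on the numerators: we require that $\gcd(a_i,q)$
have no divisor between two fixed powers of $1/\psi(q)$. This costs only a
constant factor in measure, and it makes the error terms so sparse that they
can be summed trivially, one denominator at a time. The geometry is reduced to
intersecting intervals on a line, and all $n\geq2$ are treated at once.

\subsection*{Organization of the paper}

Section~\ref{sec:strategy} explains the idea and its sources; the proof does
not depend on it. Section~\ref{sec:notation} defines the sets we work with,
and Section~\ref{sec:tools} lists the three textbook facts we quote. The proof
consists of two lemmas (Section~\ref{sec:lemmas}), an overlap estimate
(Section~\ref{sec:overlap}), and its summation (Section~\ref{sec:proof}).

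\section{The proof strategy}\label{sec:strategy}

As usual, the divergence case comes down to finding large subsets of the
approximation sets that are quasi-independent on average. For illustration,
let $n=2$ and let $\psi$ equal $1/y$ on its support, where $y=z^6$. Inside the
region $\abs{x_1x_2}\leq 1/y$ we keep about $\log z$ dyadic rectangles, each
of area about $1/y$ and with sides at most $z^{-2}$. That one should cut off
the arms of the region at a power of $\psi$, and can do so at a constant cost,
is an idea of~\cite{HR}. Working with disjoint products is a standard way to
separate the coordinates; see for instance~\cite[Section~5]{TZ}.

Consider the rectangles attached to $\ba/q$ and to $\bb/r$, where $q\neq r$.
Pairs of points that differ in both coordinates produce no more overlap than
independence would predict, up to a constant. Pairs that agree in both
coordinates disappear if we require $\gcd(a_1,a_2,q)=1$, as
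Gallagher~\cite{Gallagher65} did. The difficulty lies in pairs that agree in
exactly one coordinate, say $a_1/q=b_1/r$, and these are the source of the GCD
sums in~\cite{HR,TZ}. Write $q/r=s/t$ in lowest terms, so that the coincidence
forces $s\mid\gcd(a_1,q)$. There are three ranges.
\begin{enumerate}
\item[(i)] If $s>y$ or $t>y$, coincidences are so rare that they are absorbed
  by the main term.
\item[(ii)] If $s\leq z$ and $t\leq y$, we compare the overlap with the
  measure of the set belonging to $r$. The coincidence saves a factor $1/t$,
  and the other coordinate saves $z^{-2}$. (A bound of this shape occurs in
  the proof of~\cite[Proposition~4.1]{TZ}.) After summing over all such $s$
  and $t$ we still save $z^{-1}$, up to logarithms.
\item[(iii)] If $z<s\leq y$, we make the coincidence impossible, by discarding
  every $\ba$ for which some $\gcd(a_i,q)$ has a divisor in $(z,y]$.
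\end{enumerate}

The closest precedent for~(iii) that we know of is due to Aistleitner, El-Baz,
and Munsch~\cite[Section~4]{AEM}, and was developed further by Hauke-Treuer
and Munsch~\cite{HM}. In a one-dimensional problem, they discard the
numerators that share with $q$ a prime below some threshold $y$. This can cost
a factor $\log y$, which Theorem~\ref{thm:main} does not allow. But~(iii) lets
us keep every numerator $du$ in which $d\leq z$ and $u$ has no prime factor up
to $y$. Such integers have density
\[
  \sum_{d\leq z}\frac1d\prod_{p\leq y}\parens*{1-\frac1p}
  \asymp\frac{\log z}{\log y}\asymp1,
\]
so the logarithm is recovered. Splitting an integer in this way is a familiar
device in the study of divisors in intervals; see~\cite{Ford,Tenenbaum} for
that subject.

\section{Notation}\label{sec:notation}

Fix $n\geq2$. The constants implied by $\ll$, $\gg$, and $\asymp$ depend on
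$n$ alone, and never on $\psi$. The letter $p$ denotes a prime, and
$\norm{x}$ is the distance from $x$ to $\ZZ$. The integer part
$\floor{\,\cdot\,}$ and the fractional part $\{\,\cdot\,\}$ act on vectors
coordinatewise. The density of a periodic set $P\subseteq\ZZ^n$ is written
$\dens P$. We identify $[0,1)^n$ with $\RR^n/\ZZ^n$ and put
\begin{gather*}
  \Psi(q):=\psi(q)\parens*{\log\frac1{\psi(q)}}^{n-1},\\
  A_q:=\Bigl\{\balpha\in[0,1)^n:\prod_i\norm{q\alpha_i}\leq\psi(q)\Bigr\},
  \qquad \calW(\psi):=\limsup_{q\to\infty}A_q.
\end{gather*}
If every $\alpha_i$ is irrational, then~\eqref{eq:mult} has only finitely many
solutions $\ba$ for each $q$. Hence
$\lambda(\calG_n(\psi))=\lambda(\calW(\psi))$.

For $m\in\NN$, let
\[
  D_m:=\bigl\{(2^{-k_1},\dots,2^{-k_n}):\ k_i\in\ZZ,\ k_i\geq2m,\
  k_1+\dots+k_n=3nm\bigr\}.
\]
Then $\#D_m=\binom{nm+n-1}{n-1}\asymp m^{n-1}$, and every $\bdelta\in D_m$
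satisfies
\begin{equation}\label{eq:sides}
  \delta_1\cdots\delta_n=2^{-3nm}
  \qquad\textrm{and}\qquad
  2^{-3nm}\leq\delta_i\leq4^{-m}.
\end{equation}
The boxes $R(\bdelta):=\prod_i(\delta_i/2,\delta_i]$, $\bdelta\in D_m$, are
pairwise disjoint.

For $q\in\supp\psi$, let $m=m_q$ be the least positive integer with
$2^{-3nm}\leq\psi(q)$. Let $P_q$ be the set of $\ba\in\ZZ^n$ such that
\begin{gather}
  \gcd(a_1,\dots,a_n,q)=1,\label{eq:primitive}\\
  \textrm{for each $i$, no divisor of $\gcd(a_i,q)$ lies in $(2^m,2^{3nm}]$.}
  \label{eq:gap}
\end{gather}
Both conditions depend only on $\ba$ modulo $q$. Finally, define
\begin{align*}
  A_q^*&:=\Bigl\{\balpha\in[0,1)^n:\ \floor{q\balpha}\in P_q,\
          \{q\balpha\}\in\bigcup_{\bdelta\in D_m}R(\bdelta)\Bigr\},\\
  \mu_q&:=\sum_{\bdelta\in D_m}\delta_1\cdots\delta_n\asymp 2^{-3nm}m^{n-1}.
\end{align*}
By~\eqref{eq:sides} we have $A_q^*\subseteq A_q$, and by the disjointness of
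the boxes,
\begin{equation}\label{eq:measure}
  \lambda(A_q^*)=2^{-n}\mu_q\dens P_q.
\end{equation}

\section{Tools from the literature}\label{sec:tools}

We need only the following weak form of Mertens'
theorem~\cite[Theorem~429]{HW}.

\begin{mertens}
  For $y\geq2$ we have $\prod_{p\leq y}(1-1/p)\gg1/\ln y$.
\end{mertens}

The next inequality~\cite{CE} is Cauchy--Schwarz for a sum of indicator
functions.

\begin{celemma}
  If $E_1,\dots,E_N\subseteq[0,1)^n$ are measurable and not all null, then
  \[
    \lambda\Bigl(\bigcup_jE_j\Bigr)\geq
    \frac{\bigl(\sum_j\lambda(E_j)\bigr)^2}{\sum_{j,k}\lambda(E_j\cap E_k)}.
  \]
\end{celemma}

The last tool is equally classical.

\begin{doubling}
  A measurable set $E\subseteq\RR^n/\ZZ^n$ that is mapped into itself by
  $\balpha\mapsto2\balpha$ has measure $0$ or $1$.
\end{doubling}

Indeed, doubling preserves $\lambda$, so the indicator $f$ of $E$ satisfies
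$f(2\balpha)=f(\balpha)$ almost everywhere. Hence
$\hat f(\bh)=\hat f(2^j\bh)\to0$ for every nonzero $\bh\in\ZZ^n$, and $f$ is
constant almost everywhere.

\section{Preliminary lemmas}\label{sec:lemmas}

We first check that a positive proportion of the numerators survive.

\begin{lemma}\label{lem:density}
  For every $q\in\supp\psi$ we have $\dens P_q\gg1$, and so
  $\lambda(A_q^*)\asymp\mu_q$.
\end{lemma}

\begin{proof}
  Put $m=m_q$, $z=2^m$, and $y=2^{3nm}$. Let $U$ be the set of $\bu\in\ZZ^n$
  such that $\gcd(u_1,\dots,u_n,q)=1$ and no $u_i$ is divisible by a prime
  $p\leq y$. By the Chinese Remainder Theorem and Mertens' Estimate,
  \[
    \dens U=\prod_{p\leq y}\parens*{1-\frac1p}^n
    \prod_{p\mid q,\ p>y}\parens*{1-\frac1{p^n}}\gg m^{-n},
  \]
  the second product being at least $1/\zeta(n)$.

  Let $V$ be the set of $\bd\in\{1,\dots,z\}^n$ with $\gcd(d_1,\dots,d_n)=1$.
  For $\bd\in V$, the set $\bd U:=\{(d_1u_1,\dots,d_nu_n):\bu\in U\}$ lies in
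  $P_q$. Indeed, a divisor of $d_iu_i$ that is at most $y$ must divide $d_i$,
  which gives~\eqref{eq:gap}. A prime $p\mid q$ dividing every $d_iu_i$ would
  divide every $d_i$ if $p\leq y$, and every $u_i$ if $p>y$. Neither is
  possible, which gives~\eqref{eq:primitive}.

  The sets $\bd U$ are disjoint, since $d_i$ is the part of $d_iu_i$ composed
  of primes up to $y$. Moreover, every vector in $\{1,\dots,z\}^n$ is a
  positive integer multiple of a vector in $V$. Therefore
  \[
    \dens P_q\geq\sum_{\bd\in V}\frac{\dens U}{d_1\cdots d_n}
    \geq\frac{\dens U}{\zeta(n)}\Bigl(\sum_{d\leq z}\frac1d\Bigr)^n
    \gg m^{-n}m^n=1.
  \]
  The second claim now follows from~\eqref{eq:measure}.
\end{proof}

\begin{remark*}
  The finiteness of $\zeta(n)$ is the only use we make of the hypothesis
  $n\geq2$.
\end{remark*}

The second lemma is the classical one-dimensional overlap count, which goes
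back to Duffin and Schaeffer~\cite{DS}.

\begin{lemma}\label{lem:intervals}
  Let $q,r\in\NN$, with $q/r=s/t$ in lowest terms, and let $\delta,\eps>0$.
  Among the $x\in[0,1)$ with $\{qx\}\leq\delta$ and $\{rx\}\leq\eps$, those
  with $\floor{qx}/q=\floor{rx}/r$ have measure at most
  $\min(\delta/s,\eps/t)$, and the others have measure at most $2\delta\eps$.
\end{lemma}

\begin{proof}
  Put $g=\gcd(q,r)$ and $\ell=\min(\delta/s,\eps/t)$. For $x$ as in the
  statement, let $a=\floor{qx}$, $b=\floor{rx}$, and $c=ta-sb$. Since $tq=sr$,
  \[
    \abs{c}=\abs[\big]{s\{rx\}-t\{qx\}}\leq\max(s\eps,t\delta)=\delta\eps/\ell.
  \]
  The integer $c$ determines $a$ modulo $s$, and $0\leq a<gs$, so each $c$
  arises from at most $g$ pairs $(a,b)$. Each pair confines $x$ to an interval
  of length $\min(\delta/q,\eps/r)=\ell/g$. Thus each value of $c$ accounts
  for measure at most $\ell$. Finally, $a/q=b/r$ exactly when $c=0$, and there
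  are at most $2\delta\eps/\ell$ nonzero values of $c$.
\end{proof}

\section{The overlap estimate}\label{sec:overlap}

\begin{proposition}\label{prop:overlap}
  Let $q,r\in\supp\psi$ be distinct, with $m:=m_q\geq m_r$, and write
  $q/r=s/t$ in lowest terms. Then
  \[
    \lambda(A_q^*\cap A_r^*)\ll\mu_q\mu_r
    +\mu_r\,\frac{m^{n-1}}{4^m\,t}\,\mathbf{1}_{[s\leq2^m,\ t\leq2^{3nm}]}.
  \]
\end{proposition}

\begin{proof}
  For $\balpha\in A_q^*\cap A_r^*$, let $\ba=\floor{q\balpha}\in P_q$ and
  $\bb=\floor{r\balpha}\in P_r$. Define the \emph{type} of $\balpha$ to be the
  triple $(\bdelta,\beps,I)$, with $\bdelta\in D_m$ and $\beps\in D_{m_r}$,
  for which
  \[
    \{q\balpha\}\in R(\bdelta),\qquad \{r\balpha\}\in R(\beps),\qquad
    I=\{i: a_i/q=b_i/r\}.
  \]
  By Lemma~\ref{lem:intervals} in each coordinate, the points of a given type
  lie in a product set of measure at most
  \[
    M:=\prod_{i\in I}\min\parens*{\frac{\delta_i}{s},\frac{\eps_i}{t}}
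    \prod_{i\notin I}2\delta_i\eps_i.
  \]
  We sum $M$ over the types that actually occur.

  \medskip\noindent
  \emph{Case 1: $I=\emptyset$ or $\max(s,t)>2^{3nm}$.}
  All $\delta_i$ and $\eps_i$ are at least $2^{-3nm}$, by~\eqref{eq:sides} and
  $m\geq m_r$. So any factor with $i\in I$ is at most $\delta_i\eps_i$, and
  $M\leq2^n\prod_i\delta_i\eps_i$. Summing over $\bdelta$, $\beps$, and $I$
  gives at most $4^n\mu_q\mu_r$.

  \medskip\noindent
  \emph{Case 2: $I\neq\emptyset$ and $s,t\leq2^{3nm}$.}
  For $i\in I$ we have $ta_i=sb_i$, so $s\mid\gcd(a_i,q)$ and
  $t\mid\gcd(b_i,r)$. By~\eqref{eq:gap}, this case can therefore occur only
  when $s\leq2^m$. Also $I\neq\{1,\dots,n\}$, since
  otherwise~\eqref{eq:primitive} would give $s=t=1$, that is, $q=r$.

  The factors of $M$ are at most $\eps_i/t$ for $i\in I$, and at most
  $2\cdot4^{-m}\eps_i$ for $i\notin I$, by~\eqref{eq:sides}. As both kinds of
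  factor are present,
  \[
    M\leq\frac{2^n}{4^m\,t}\,\eps_1\cdots\eps_n.
  \]
  Summing over $\bdelta$, $\beps$, and $I$ gives at most
  $4^n\mu_r\,\#D_m/(4^mt)\ll\mu_r\,m^{n-1}/(4^mt)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with convergence. For fixed $q$, the quantities $2\norm{q\alpha_i}$
are independent and uniformly distributed on $[0,1]$. The negative of the
logarithm of their product is thus a sum of $n$ independent exponential
variables, and the product is at most $\eta\in(0,1]$ with probability
$\eta\sum_{j=0}^{n-1}(\ln\frac1\eta)^j/j!$. Taking $\eta=2^n\psi(q)$ gives
$\lambda(A_q)\ll\Psi(q)$, a bound that is trivial if $\psi(q)=0$ or
$\psi(q)>2^{-n}$. So if $\sum\Psi(q)<\infty$, the Borel--Cantelli lemma gives
$\lambda(\calW(\psi))=0$.

Now suppose that $\sum\Psi(q)=\infty$. If $0<\psi(q)\leq1$, then
$\psi(q)\asymp2^{-3nm_q}$ and $\mu_q\asymp\Psi(q)$. If $\psi(q)>1$, then
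$m_q=1$ and $\mu_q\asymp1$. In both cases $\mu_q\gg\min(\Psi(q),1)$, so
$\sum\mu_q=\infty$. Given $X$, we may therefore choose a finite set
$\calM\subseteq\supp\psi\cap[X,\infty)$ with
\[
  S:=\sum_{q\in\calM}\mu_q\geq1.
\]
The terms with $q=r$ in the sum below contribute at most $S$,
by~\eqref{eq:measure}. For the others we may assume $m_q\geq m_r$, at the cost
of a factor $2$. Once $r$ is fixed, the pair $(s,t)$ determines $q=rs/t$, so
Proposition~\ref{prop:overlap} yields
\begin{align*}
  \sum_{q,r\in\calM}\lambda(A_q^*\cap A_r^*)
  &\ll S+S^2+\sum_{r\in\calM}\mu_r\sum_{m\geq1}\frac{m^{n-1}}{4^m}
    \sum_{s\leq2^m}\ \sum_{t\leq2^{3nm}}\frac1t\\
  &\ll S^2+S\sum_{m\geq1}\frac{m^n}{2^m}\ll S^2.
\end{align*}
By Lemma~\ref{lem:density} and the Chung--Erd{\H o}s Lemma,
$\lambda(\bigcup_{q\geq X}A_q)\geq\lambda(\bigcup_{q\in\calM}A_q^*)\geq c_n$,
where $c_n>0$ depends only on $n$. Letting $X\to\infty$, we obtain
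\begin{equation}\label{eq:positive}
  \lambda(\calW(\psi))\geq c_n
  \qquad\textrm{for every $\psi$ with $\textstyle\sum\Psi(q)=\infty$.}
\end{equation}

We pass to full measure by an invariance argument in the manner of
Cassels~\cite{Cassels}. For $k\in\NN$, the series associated with $\psi/k$
also diverges, since its terms are at least $\Psi(q)/k$. The sets
$\calW(\psi/k)$ decrease with $k$, so by~\eqref{eq:positive} the set
\[
  E:=\bigcap_{k\geq1}\calW(\psi/k)\subseteq\calW(\psi)
\]
has measure at least $c_n$. Since $\norm{2x}\leq2\norm{x}$, doubling maps
$\calW(\psi/(2^nk))$ into $\calW(\psi/k)$, and hence maps $E$ into itself. By
ergodicity, $\lambda(E)=1$, and so
$\lambda(\calG_n(\psi))=\lambda(\calW(\psi))=1$. \qed

\end{document}
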